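# Diameter k versus 2k−1 from a single edge rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, and independently Dalirrooyfard and Wein, proved that under SETH a $(2-1/k-\varepsilon)$-approximation of the diameter of a sparse unweighted directed graph needs time $n^{1+1/(k-1)-o(1)}$. We give a short, self-contained proof by a new reduction. The graph has one kind of edge. The upper bound on its diameter is immediate from the definition, and the lower bound is checked on a single edge. The graph is undirected, so the same proof also gives the later and stronger theorem of Dalirrooyfard, Li and Vassilevska Williams.

## 1. Introduction

Fix an integer $k\ge2$. An instance of *$k$-Orthogonal Vectors* ($k$-OV) is a list $A$ of $N\ge 2$ vectors in $\{0,1\}^d$. Different entries of the list count as different elements. A *solution* is a tuple $a_1,\dots,a_k\in A$, with repetitions allowed, such that no coordinate equals 1 in all of them. The notation $\tilde O(\cdot)$ hides a polynomial in $d$ and $\log N$ that depends only on $k$.

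**Theorem 1.** From $A$ one can construct, deterministically and in time $\tilde O(N^{k-1})$, an undirected unweighted graph $G$ with at least $N^{k-1}$ vertices such that:

- if $A$ has no solution, then $\operatorname{diam}G\le k$;
- if $A$ has a solution, then $\operatorname{diam}G\ge 2k-1$ (possibly infinite).

The Strong Exponential Time Hypothesis (SETH) says that for every $\eta>0$ there is a clause width for which satisfiability on $\nu$ variables has no $O(2^{(1-\eta)\nu})$-time algorithm.

**Corollary 2.** Let $k\ge2$ and $\varepsilon,\delta>0$. Assuming SETH, no algorithm running in time $O(n^{1+1/(k-1)-\delta})$ approximates the diameter within a factor $2-1/k-\varepsilon$ on graphs with $n$ vertices and $n^{1+o(1)}$ edges. This holds for directed and for undirected graphs, weighted or unweighted, even if they are promised to be (strongly) connected.

The directed case is the main hardness theorem of Li [Li21, Theorem 1.3].

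Refutations of SETH were announced in October 2026; see [Chu26, §1]. We make no use of them. Theorem 1 is unconditional. Our proof also gives Corollary 2 under the $k$-OV conjecture, which [Chu26] reports to be still open. That conjecture says that for every $\eta>0$ there is a $c$ such that $k$-OV in dimension $c\log N$ has no $O(N^{k-\eta})$-time algorithm.

### Previous proofs

The case $k=2$ is due to Roditty and Vassilevska Williams [RV13]. The case $k=3$ is due to Backurs, Roditty, Segal, Vassilevska Williams and Wein [BRSVW18] for weighted graphs, and to Li [Li21] for unweighted graphs. The case $k=4$ is due to Bonnet [Bon21a, Bon21b]. We know of three proofs for general $k$.

- **Li [Li21], directed graphs.** This is the simplest of the three. It uses $k$ layers, two triangular systems of coordinate constraints, and five types of edges. The lower bound dissects a hypothetical short path using three extremal indices and ends in three cases.
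- **Dalirrooyfard and Wein [DW21], directed graphs.** This uses several further families of vertices and a system of back edges. The upper bound has seven cases, and $k=4$ is treated separately.
- **Dalirrooyfard, Li and Vassilevska Williams [DLV21], undirected graphs.** Vertices are configurations consisting of several stacks of vectors, including a large root stack, and $O(k^2)$ coordinate arrays. They are subject to validity constraints that every edge must preserve.

### What is new

The statements above are known. The construction and its analysis, in Section 2, are new.

- Vertices are arbitrary small sets of words, with no coordinate constraints to maintain.
- One rule generates all edges, and it directly supplies the walks of length $k$.
- The lower bound needs no analysis of the shape of a path. A potential function changes by at most 1 across each edge.
- One argument covers all $k\ge 2$, for both directed and undirected graphs.

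The price is that the hidden polynomial in $d$ has degree $k^{O(k)}$, against $O(k)$ in [Li21]. This does not affect Corollary 2.

We borrow several ideas. Dismantling one tuple of vectors while assembling another comes from [BRSVW18]. Working with a single list of vectors follows [Li21], and allowing several tuples in one vertex follows [DLV21]. Lemma 3 is an elementary form of gap amplification for Set Cover, in the spirit of [KLM19, Lin19]. Gap Set Cover was used for hardness of $k$-center in [JKVW25]. No result of these papers is assumed.

Li also proved a barrier to improving this trade-off in unweighted graphs. The appendix, which is independent of the rest of the paper, shortens that argument too.

## 2. Proof of Theorem 1

### 2.1 Stamps

Call a set of 0/1 vectors *solution-free* if any $k$ of them, with repetitions allowed, have a common 1-coordinate.

**Lemma 3.** In time $\tilde O(N)$ one can list $\tilde O(1)$ solution-free subsets of $A$, called *stamps*, such that every solution-free $S\subseteq A$ with $|S|\le2k$ is contained in a stamp.

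*Proof.* For each set $X$ of at most $(2k)^k$ coordinates and each solution-free $P\subseteq\{0,1\}^X$, list the set $\{a\in A: a|_X\in P\}$. There are $\tilde O(1)$ such pairs $(X,P)$. Each listed set is solution-free, since a solution would restrict to a solution in $P$.

Given $S$, choose a common 1-coordinate for each $k$-tuple from $S$, and let $X$ be the set of chosen coordinates. Then $P=\{a|_X:a\in S\}$ is solution-free, and the stamp of $(X,P)$ contains $S$. ∎

### 2.2 The graph

We use three disjoint alphabets: the signs $\ominus$ and $\oplus$, the vectors of $A$, and the stamps. A *word* is a string of length at most $k$ consisting of one sign, then zero or more vectors, then zero or more stamps. Signs and vectors are called *live* letters.

**Vertices.** A vertex is any set of words, possibly empty, with at most $k$ live letters in total.

A stamp $B$ *covers* a word or a vertex if every vector occurring in it belongs to $B$. For a vertex $u$, obtain $\partial_Bu$ as follows:

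> In every word of $u$, overwrite the last live letter with $B$. Discard any word whose sign was overwritten.

Each application removes at least one live letter from a nonempty vertex. Hence

$$\partial_B^{\,j}u\ \text{ has at most } k-j \text{ live letters}\qquad(0\le j\le k).\tag{1}$$

**Edges.** Whenever a stamp $B$ covers two vertices $u$ and $v$, form the *route*

$$\gamma_j=\partial_B^{\,j}u\ \cup\ \partial_B^{\,k-j}v\qquad(j=0,1,\dots,k),\tag{2}$$

and join $\gamma_j$ to $\gamma_{j+1}$ for each $j<k$, ignoring loops. By (1), each $\gamma_j$ is a vertex, $\gamma_0=u$, and $\gamma_k=v$. This defines $G$.

For example, if $k=3$ and $a,a',b,b'\in B$, one route is

$$\{\ominus aa'\},\qquad\{\ominus aB,\ \oplus BB\},\qquad\{\ominus BB,\ \oplus bB\},\qquad\{\oplus bb'\}.$$

**Size.** A vertex has at most $k$ words, each of length at most $k$. So $\tilde O(N^h)$ vertices contain at most $h$ vectors. Every word has a sign, so every vertex contains at most $k-1$ vectors. The number of vertices is therefore $\tilde O(N^{k-1})$. The one-word vertices alone number at least $N^{k-1}$.

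For each stamp $B$ and each $j<k$, compute

$$U_{B,j}=\{\partial_B^{\,j}u: B\text{ covers }u\}$$

by running through all vertices $u$ and removing duplicates. By (1), its members contain at most $k-1-j$ vectors, so $|U_{B,j}|=\tilde O(N^{k-1-j})$. By (2), the edges are exactly the pairs

$$\{\,p\cup\partial_Bq,\ \ \partial_Bp\cup q\,\}\qquad\text{with } p\in U_{B,j},\ q\in U_{B,k-1-j}.$$

They can be listed in time $\tilde O(N^{k-1-j}\cdot N^{j})=\tilde O(N^{k-1})$.

### 2.3 No solution: diameter at most k

Any two vertices together contain fewer than $2k$ vectors. If $A$ has no solution, Lemma 3 gives a stamp covering both. Their route joins them in at most $k$ steps.

### 2.4 A solution: diameter at least 2k−1

Let $a_1,\dots,a_k$ be a solution, and consider the words

$$s=\ominus\,a_1a_2\cdots a_{k-1},\qquad t=\oplus\,a_ka_{k-1}\cdots a_2 .$$

We show that $\{s\}$ and $\{t\}$ are far apart. The idea is that a walk needs $k$ steps to dismantle $s$ and $k-1$ steps to assemble the vectors of $t$, and no step helps with both.

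Stamps are solution-free, so for each stamp $B$ we can fix an index $i(B)\in\{1,\dots,k\}$ with $a_{i(B)}\notin B$. Write $\operatorname{lcp}$ for the length of the longest common prefix, and $\#_B(w)$ for the number of occurrences of $B$ in $w$. Give each string $w$ two scores:

$$
\begin{aligned}
\ell(w)&=\min\Big\{\operatorname{lcp}(w,s),\ \ \min_{B\text{ in }w}\big(i(B)-\#_B(w)\big)\Big\},\\
r(w)&=\min\Big\{\operatorname{lcp}(w,t)-1,\ \ \min_{B\text{ in }w}\big(k-i(B)-\#_B(w)\big)\Big\}.
\end{aligned}
$$

The inner minima range over the stamps occurring in $w$, and are $+\infty$ if there are none. For a vertex $u$, put

$$L(u)=\max\big(\{0\}\cup\{\ell(w):w\in u\}\big),\qquad R(u)=\max\big(\{0\}\cup\{r(w):w\in u\}\big).$$

**Lemma 4.** Suppose $B$ covers $u$, and let $i=i(B)$. Each time $j$ increases by one, each of $L(\partial_B^{\,j}u)$ and $R(\partial_B^{\,j}u)$ decreases by 0 or 1. Moreover,

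$$L(\partial_B^{\,j}u)=0\ \text{ for } j\ge i,\qquad R(\partial_B^{\,j}u)=0\ \text{ for } j\ge k-i.$$

*Proof.* Let $w$ be a word of $\partial_B^{\,j}u$. It is covered by $B$, so it does not contain $a_i$. Therefore $\operatorname{lcp}(w,s)\le i$ and $\operatorname{lcp}(w,t)-1\le k-i$. So we may include the term for $B$ in both scores even when $\#_B(w)=0$, without changing their values. Do so.

Overwriting the last live letter of $w$ with $B$ now lowers each lcp term by 0 or 1, lowers each term for $B$ by 1, and leaves all other terms unchanged. Thus $\ell$ and $r$ each decrease by 0 or 1. A string whose sign has been overwritten has both scores at most 0, so discarding it does not affect $L$ or $R$. This proves the first claim.

For the second claim, $\#_B(w)\ge j$ gives $\ell(w)\le i-j$ and $r(w)\le k-i-j$. ∎

Define the potential $\Phi=R-L$. Consider a step $\gamma_j\to\gamma_{j+1}$ of a route (2), and let $i=i(B)$. The value of $L$ or $R$ on a union is the larger of its values on the two parts. By Lemma 4, during this step the values on the $u$-part decrease by 0 or 1, and the values on the $v$-part increase by 0 or 1. Hence:

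- $L$ falls by at most 1. It can fall only if $L(\partial_B^{\,j}u)>0$, which requires $j<i$.
- $R$ rises by at most 1. It can rise only if $R(\partial_B^{\,k-j-1}v)>0$, which requires $k-j-1<k-i$, that is, $j\ge i$.

These two events exclude each other, so $\Phi(\gamma_{j+1})\le\Phi(\gamma_j)+1$. The reverse of a route is again a route, with $u$ and $v$ exchanged. Thus $\Phi$ changes by at most 1 across every edge of $G$.

Finally, $s$ and $t$ contain no stamps and have different signs. So $\Phi(\{s\})=-k$ and $\Phi(\{t\})=k-1$, and the distance between these two vertices is at least $2k-1$. This proves Theorem 1. ∎

## 3. Proof of Corollary 2

This step is standard. Suppose such an algorithm exists, and take a $k$-OV instance with $d=N^{o(1)}$. The graph $G$ has $n=N^{k-1+o(1)}$ vertices and $n^{1+o(1)}$ edges.

If $G$ is disconnected, report that a solution exists. Otherwise run the algorithm on $G$, replacing each edge by two opposite arcs if it expects a directed graph. Since $2-1/k-\varepsilon<(2k-1)/k$, its answer decides the instance. The total time is $\tilde O(N^{k-\eta})$, where $\eta=\min\{1,(k-1)\delta\}$. This contradicts the $k$-OV conjecture.

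The version of $k$-OV in which one vector must be chosen from each of $k$ lists reduces to ours. Merge the lists and append $k$ coordinates, the $h$-th of which is 0 exactly on list $h$.

For SETH we use Williams's reduction [Wil05]. Given a bounded-width CNF formula on $\nu$ variables, split the variables into $k$ nearly equal blocks. List $h$ has one vector for each assignment to block $h$. This vector has one coordinate per clause, equal to 0 exactly when the assignment satisfies the clause. Solutions correspond to satisfying assignments. Here $N=\Theta(2^{\nu/k})$ and $d=\nu^{O(1)}$, so satisfiability is decided in time $2^{(1-\eta/k)\nu}\nu^{O(1)}$. Since $\eta$ does not depend on the width, this contradicts SETH. ∎

## Appendix. The matching barrier

Li's converse [Li21, Theorem 1.7] rests on a fast nondeterministic approximation algorithm. We keep his type of certificate, namely two hitting sets and the paths between them, and obtain it from one pigeonhole step.

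**Proposition 5.** Fix $k\ge2$ and $\varepsilon>0$, and let $\alpha=2-1/k+\varepsilon$. There is a nondeterministic $O(m^{1+1/k}\log m)$-time algorithm with the following property. On every strongly connected unweighted digraph with $m\ge2$ arcs, some run accepts, and every accepting run outputs a number $D$ with $D\le\operatorname{diam}\le\alpha D$.

*Proof.* Guess a vertex and compute its out-eccentricity $D$. Guess a vertex $z$, vertex sets $X$ and $Y$, and a path of length at most $D$ from each $x\in X$ to each $y\in Y$. Check the paths. Check by breadth-first search that every vertex reaches $z$ within $D$ steps, and that

$$\max_v\operatorname{dist}(v,X)+\max_v\operatorname{dist}(Y\cup\{z\},v)\le(\alpha-1)D.\tag{3}$$

If all checks pass, the triangle inequality gives $\operatorname{diam}\le\alpha D$.

It remains to find a small certificate when $D$ is the diameter. Let $E_j(v)$ be the set of arcs whose tail is within distance $jD/k$ from $v$, and let $\beta_j=\min_v|E_j(v)|$. Since $\beta_0\ge1$ and $\beta_k=m$, some $j<k$ has $\beta_{j+1}\le m^{1/k}\beta_j$.

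A random sample of $O((m/\beta_j)\log m)$ arcs meets every $E_j(v)$ with positive probability. Let $X$ be the set of tails of such a sample. Then $\operatorname{dist}(v,X)\le jD/k$ for all $v$.

Let $z$ attain $\beta_{j+1}$, and put $h=\lfloor(j+1)D/k\rfloor+1$ and $g=\lfloor\varepsilon D\rfloor+1$. The breadth-first layers $1,\dots,h$ from $z$ consist of heads of arcs in $E_{j+1}(z)$. Group these layers by their index modulo $g$, and let $Y$ be the vertex set of the smallest of the $g$ groups. Then $|Y|\le\beta_{j+1}/g$.

A shortest path from $z$ to any $v$ meets $Y\cup\{z\}$ at most $g-1$ steps before position $\min\{h,\operatorname{dist}(z,v)\}$. Therefore

$$\operatorname{dist}(Y\cup\{z\},v)\le\max\{0,D-h\}+g-1\le\big(1-\tfrac{j+1}{k}+\varepsilon\big)D,$$

which gives (3). The paths have total length at most $|X||Y|D=O(m^{1+1/k}\log m)$. ∎

The barrier now follows as in [CGIMPS16]. Suppose a deterministic fine-grained reduction from CNF-SAT showed that $\alpha$-approximation in unweighted digraphs needs time $m^{1+1/k+\delta}$. Answering its queries with Proposition 5 would certify unsatisfiability in nondeterministic time $O(2^{(1-\eta)\nu})$ for some $\eta>0$. This would refute the nondeterministic version of SETH.

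For randomized reductions, we use the convention implicit in [Li21, Appendix B]: a random tape counts as successful if the reduction is correct for all valid oracle answers. For each clause width, amplify the success probability and fix one tape that works for all formulas on $\nu$ variables. The same simulation then refutes the non-uniform nondeterministic version of SETH.

## References

- **[BRSVW18]** A. Backurs, L. Roditty, G. Segal, V. Vassilevska Williams, N. Wein. Towards tight approximation bounds for graph diameter and eccentricities. STOC 2018. arXiv:1808.08494.
- **[Bon21a]** É. Bonnet. Inapproximability of Diameter in super-linear time: beyond the 5/3 ratio. STACS 2021. arXiv:2008.11315.
- **[Bon21b]** É. Bonnet. 4 vs 7 sparse undirected unweighted Diameter is SETH-hard at time $n^{4/3}$. ICALP 2021. arXiv:2101.02312.
- **[CGIMPS16]** M. Carmosino, J. Gao, R. Impagliazzo, I. Mihajlin, R. Paturi, S. Schneider. Nondeterministic extensions of the Strong Exponential Time Hypothesis and consequences for non-reducibility. ITCS 2016.
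- **[Chu26]** N. Chukhin. Exhaustive search is hard to beat in constant depth for Hyperclique and Orthogonal Vectors. arXiv:2611.06231, 2026.
- **[DLV21]** M. Dalirrooyfard, R. Li, V. Vassilevska Williams. Hardness of approximate diameter: now for undirected graphs. FOCS 2021; journal version in J. ACM. arXiv:2106.06026.
- **[DW21]** M. Dalirrooyfard, N. Wein. Tight conditional lower bounds for approximating diameter in directed graphs. STOC 2021. arXiv:2011.03892.
- **[JKVW25]** C. Jin, Y. Kirkpatrick, V. Vassilevska Williams, N. Wein. Beyond 2-approximation for $k$-center in graphs. arXiv:2503.09468, 2025.
- **[KLM19]** Karthik C. S., B. Laekhanukit, P. Manurangsi. On the parameterized complexity of approximating dominating set. J. ACM, 2019.
- **[Li21]** R. Li. Settling SETH vs. approximate sparse directed unweighted diameter (up to (NU)NSETH). STOC 2021. arXiv:2008.05106.
- **[Lin19]** B. Lin. A simple gap-producing reduction for the parameterized set cover problem. ICALP 2019. arXiv:1902.03702.
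- **[RV13]** L. Roditty, V. Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. STOC 2013.
- **[Wil05]** R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. Theoretical Computer Science 348 (2005), 357–365.
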